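\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Qmc}{\mathcal{Q}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title[A short proof of a weak endpoint estimate]{A Short Proof of the Weak
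Endpoint Estimate for Commutators of Rough Maximal Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq2$, a mean-zero $\Omega\in L(\log L)^2(\mathbb{S}^{d-1})$ and
$b\in\operatorname{BMO}(\mathbb{R}^d)$, consider
\[
T^*_{\Omega,b}f(x)=\sup_{\varepsilon>0}\bigg|\int_{|x-y|>\varepsilon}
\bigl(b(x)-b(y)\bigr)\frac{\Omega(x-y)}{|x-y|^d}f(y)\,dy\bigg|.
\]
We give a short proof of the theorem of Lin and Xue that this operator is of
weak type $L\log L$. Off a small exceptional set, Fourier series turn both the
symbol and the supremum into unimodular constants multiplying the
Calder\'on--Zygmund bad functions. What remains is one linear $L^2$ estimate,
which we prove directly by duality. No earlier endpoint theorem for rough
operators is assumed, and no weights or operator interpolation are used.
\end{abstract}

\maketitle
\tableofcontents

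\section{Introduction}

The aim of this paper is a short proof of the endpoint inequality for maximally
truncated commutators of rough singular integrals with BMO functions. We first
introduce the operators and review what is known about them.

\subsection{Background}

Let $d\geq2$, and let $\Omega$ be homogeneous of degree zero on
$\Rd\setminus\{0\}$, integrable on $\Sd$, and of mean zero there. Put
\[
T_{\Omega,\eps}f(x)=\int_{|x-y|>\eps}\frac{\Omega(x-y)}{|x-y|^d}f(y)\dd y,
\qquad
T_\Omega f=\lim_{\eps\to0}T_{\Omega,\eps}f,
\qquad
T^*_\Omega f=\sup_{\eps>0}|T_{\Omega,\eps}f|.
\]
For $\Omega\in L\log L(\Sd)$, Calder\'on and Zygmund \cite{CZ} proved that
$T_\Omega$ and $T_\Omega^*$ are bounded on $L^p$, $1<p<\infty$. After work of
Christ \cite{Christ}, Christ and Rubio de Francia \cite{CR}, and Hofmann
\cite{Hofmann}, Seeger \cite{Seeger} showed that the same condition makes
$T_\Omega$ of weak type $(1,1)$ in all dimensions. The maximal operator
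resisted until Lai \cite{Lai} obtained
\begin{equation}\label{eq:lai}
|\{T^*_\Omega f>\lambda\}|\lesssim_\Omega\lambda^{-1}\|f\|_1,
\qquad \Omega\in L\log L(\Sd).
\end{equation}
Bhojak and Shrivastava \cite{BS} then simplified the proof of \eqref{eq:lai}
and extended it to variation and jump operators. Lai and Xu \cite{LaiXu}
treated non-convolution kernels.

For $b\in\BMO(\Rd)$, the truncated commutators and their maximal operator are
\[
T_{\Omega,b,\eps}f(x)=\int_{|x-y|>\eps}\bigl(b(x)-b(y)\bigr)
\frac{\Omega(x-y)}{|x-y|^d}f(y)\dd y,
\qquad
T^*_{\Omega,b}f=\sup_{\eps>0}|T_{\Omega,b,\eps}f|.
\]
When the kernel is smooth, the $L^p$ theory of commutators is due to Coifman,
Rochberg and Weiss \cite{CRW}, and P\'erez \cite{Perez} found that the endpoint
is governed by
\[
\Phi(t)=t\log(e+t).
\]
For $\Omega\in L(\log L)^2(\Sd)$, Hu \cite{Hu} proved the $L^p$ bounds for
$[b,T_\Omega]$ and $T^*_{\Omega,b}$. The endpoint estimate for $[b,T_\Omega]$
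was obtained by Lan, Tao and Hu \cite{LTH} for $\Omega\in L^q$, $q>1$, and by
Hu and Tao \cite{HuTao} for $\Omega\in L(\log L)^2$.

Lin and Xue \cite{LinXue} recently established it for $T^*_{\Omega,b}$. Their
proof invokes \eqref{eq:lai} and an endpoint bound for a positive maximal
commutator. It then carries the symbol through Lai's stratification of cubes
and through a microlocal decomposition into five terms. These are estimated by
$L^1$ and $L^3$ bounds, Orlicz interpolation, weighted multiplier theorems and
analytic families. One is led to ask the following.

\runin{Question.} Can the symbol and the supremum both be eliminated before
any analysis of the rough kernel takes place?

\subsection{Main result}

We show that they can, and so obtain a new proof of the theorem of
\cite{LinXue}.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\Omega\in L(\log L)^2(\Sd)$ be homogeneous of degree zero
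with mean zero on $\Sd$, and let $b\in\BMO(\Rd)$. Then for all $\lambda>0$,
\[
|\{x\in\Rd:T^*_{\Omega,b}f(x)>\lambda\}|
\lesssim_{\Omega,b}\int_{\Rd}\Phi\Big(\frac{|f(x)|}{\lambda}\Big)\dd x.
\]
\end{theorem}

The only facts about singular integrals that we quote are the $L^2$ bounds for
$T_\Omega^*$ and $T^*_{\Omega,b}$, and they serve only for the good functions.
In particular, \eqref{eq:lai} is not used. It comes out of the same argument;
see Remark \ref{rem:lai}.

\runin{Sketch and novelty of the proof.}
Let a bad function on a cube $Q$ meet the part of the kernel at scale
$2^s\ell(Q)$. The result is supported in a cube $Q^s$ of about that size. For
fixed $s$, there are three steps.

\emph{The symbol.} After discarding a set whose measure is summable in $s$, we
have $|b-b_Q|\lesssim s$ on $Q^s$ for all $Q$ at once. In this range
$b(x)-b_Q$ is an absolutely convergent sum of products
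$e^{i\tau b(x)}e^{-i\tau b_Q}$. The first factor does not affect absolute
values, and the second is absorbed into the bad function.

\emph{The supremum.} We attach to $Q$ an integer $v(Q)$, defined directly by
counting inclusions of dilated cubes, with no auxiliary grids. At each point a
truncation in scale becomes a condition $v(Q)\leq V$. A finite Fourier
expansion of this condition again just multiplies the bad functions by
unimodular constants.

\emph{The linear estimate.} We decompose the test function in the dual
inequality. One part is controlled by the Hardy--Littlewood maximal theorem,
and the other by Plancherel's theorem and Sobolev's inequality. Frequency
cutoffs can then be sharp, and no $L^1$ bounds for multiplier kernels are needed.

Several ingredients are borrowed. The initial decomposition follows P\'erez
\cite{Perez} and Hu and Tao \cite{HuTao}. Estimating the bad part in $L^2$ and
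splitting $\Omega$ by size come from \cite{Christ,CR,Seeger}. The sectors and
conic frequency regions of Section \ref{sec:linear} are Seeger's
\cite{Seeger}, and Proposition \ref{prop:linear} is a pure $L^2$ version of his
estimates, of the kind obtained by interpolation in \cite{Lai,BS}. The idea of
sorting cubes into generations and paying a Rademacher--Menshov logarithm is
due to Krause and Lacey \cite{KL}, and was brought to rough kernels by Lai
\cite{Lai}. Discarding the set of large overlap, and bounding a thin shell by
the disjointness of the cubes, appear in Bhojak and Shrivastava \cite{BS}. The
finite Fourier expansion is the classical completion of sums, and our treatment
of $b$ is a unimodular relative of the conjugation method of \cite{CRW}. What
we contribute is the removal of the symbol in the first step, the grid-free
ordering in the second, and the dual argument in the third.

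\medskip
The paper is arranged as follows. Section \ref{sec:prelim} lists the results
that we quote. In Section \ref{sec:reduction}, Theorem \ref{thm:main} is
reduced to a linear estimate, which is proved in Section \ref{sec:linear}.

\runin{Notation.}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $d$ and on any
indicated subscripts, and $A\approx B$ if also $B\lesssim A$. Cubes have sides
parallel to the axes. The side length of $Q$ is $\ell(Q)$, the mean of $f$ over
$Q$ is $f_Q$, and $aQ$ is the closed concentric cube of side $a\ell(Q)$.
Surface measure on $\Sd$ is $\sigma$, and functions on $\Sd$ are identified
with their homogeneous extensions of degree zero. Finally,
$\widehat f(\xi)=\int e^{-i\inner{x}{\xi}}f(x)\dd x$.

\section{Preliminaries}\label{sec:prelim}

\subsection{BMO space}

By the John--Nirenberg theorem \cite{JN}, every function in $\BMO(\Rd)$ has a
positive multiple $b$ such that
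\begin{equation}\label{eq:JN}
\int_Qe^{|b-b_Q|}\leq2|Q|\qquad\text{for all cubes }Q.
\end{equation}
Call $b$ \emph{normalized} if it is real-valued and satisfies \eqref{eq:JN}.
The operator $T^*_{\Omega,b}$ is subadditive and positively homogeneous in $b$,
and $\Phi(Ct)\lesssim_C\Phi(t)$. Hence we may, and from now on do, assume that
$b$ is normalized. For cubes $Q\subset R$, Jensen's inequality gives
$e^{|b_Q-b_R|}\leq|Q|^{-1}\int_Qe^{|b-b_R|}\leq2|R|/|Q|$, and therefore
\begin{equation}\label{eq:JN2}
\int_Re^{|b-b_Q|}\leq4\,\frac{|R|^2}{|Q|}.
\end{equation}
We also use Young's inequality in the form
\begin{equation}\label{eq:young}
uv\leq e^u+\Phi(v),\qquad u,v\geq0.
\end{equation}

\begin{remark}\label{rem:compact}
It is enough to prove Theorem \ref{thm:main} for compactly supported $f$.
Indeed, let $\Phi(|f|)\in L^1$ and $w(y)=(1+|y|)^{-3d}$. Then $we^{|b|}\in L^1$
by \eqref{eq:JN2}, while \eqref{eq:young} with $u=|b|$ and $v=|f|/w$ gives
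$|bf|\leq we^{|b|}+\Phi(|f|)+3d|f|\log(1+|y|)$. So $(1+|b|)|f|/(1+|y|)$ is
integrable. In polar coordinates about $y$, the integral of
$|\Omega(x-y)||x-y|^{-d}$ over $\{x:|x|<r,\ |x-y|>\eps\}$ is
$\lesssim_{\Omega,r,\eps}(1+|y|)^{-1}$. Thus for a.e.\ $x$ all the integrals
$T_{\Omega,b,\eps}f(x)$ converge absolutely. It follows that
$T^*_{\Omega,b}f\leq\liminf_nT^*_{\Omega,b}(f\chi_{B(0,n)})$ a.e., and Fatou's
lemma applies.
\end{remark}

\subsection{$L^2$ results}

\begin{theorem}\label{thm:L2}
Let $\Omega$ be homogeneous of degree zero with mean zero on $\Sd$.
\begin{enumerate}
\item[(i)] \textup{(Calder\'on and Zygmund \cite{CZ})} If
$\Omega\in L\log L(\Sd)$, then $T^*_\Omega$ is bounded on $L^2(\Rd)$.
\item[(ii)] \textup{(Hu \cite{Hu})} If $\Omega\in L(\log L)^2(\Sd)$ and
$b\in\BMO(\Rd)$, then $T^*_{\Omega,b}$ is bounded on $L^2(\Rd)$.
\end{enumerate}
\end{theorem}

Sobolev's embedding $H^d\subset L^\infty$ and Poincar\'e's inequality on the
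unit cube give, after rescaling, for every cube $Q$ and smooth $w$,
\begin{equation}\label{eq:sobolev}
|Q|\sup_Q|w-w_Q|^2\lesssim\sum_{n=1}^d\ell(Q)^{2n}\int_Q|\nabla^nw|^2.
\end{equation}

\section{Reduction of the main theorem and linearization}\label{sec:reduction}

\runin{Calder\'on--Zygmund decomposition.}
We first reduce the theorem to a statement about bad functions.

\begin{definition}
Let $\Qmc$ be a collection of pairwise disjoint dyadic cubes whose union $E$ is
bounded. A \emph{bad family} is a collection $\{a_Q\}_{Q\in\Qmc}$ such that
$a_Q$ vanishes outside $Q$, $\int a_Q=0$, and $\|a_Q\|_1\leq|Q|$.
\end{definition}

\begin{proposition}\label{prop:bad}
Let $m\in\{0,1\}$ and $\Omega\in L(\log L)^{m+1}(\Sd)$. For every bad family,
\[
\Big|\Big\{\sup_{\eps>0}\Big|\sum_{Q\in\Qmc}(b-b_Q)^m\,T_{\Omega,\eps}a_Q\Big|
>2\Big\}\Big|\lesssim_\Omega|E|.
\]
\end{proposition}

The function $\sum_Q(1+|b_Q|)|a_Q|$ is integrable with compact support, and the
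truncated kernels are locally integrable. So for a.e.\ $x$ these sums and
integrals converge absolutely for all $\eps$, and may be rearranged freely.

\begin{proof}[Proposition \ref{prop:bad} implies Theorem \ref{thm:main}]
Let $f$ have compact support and $\Phi(|f|)\in L^1$. By rescaling $f$, it
suffices to show that
$|\{T^*_{\Omega,b}f>C\}|\lesssim_{\Omega,b}\int\Phi(|f|)$ for some $C=C(d)$.
Let $\Qmc$ consist of the maximal dyadic cubes on which $\Phi(|f|)$ has mean
greater than $1$. Their union $E$ is bounded, and
\[
|E|\leq\int\Phi(|f|),\qquad
\int_Q|f|\leq\int_Q\Phi(|f|)\leq2^d|Q|,\qquad
|f|\leq1\ \text{ a.e.\ off }E.
\]
Put $h_Q=(f-f_Q)\chi_Q$. By \eqref{eq:JN} and \eqref{eq:young}, both $h_Q$ and
$(b-b_Q)h_Q$ have $L^1$ norm $\lesssim|Q|$. Let $\mu_Q$ be the mean of
$(b-b_Q)h_Q$ over $Q$, so that $|\mu_Q|\lesssim1$, and set
\[
\tilde h_Q=(b-b_Q)h_Q-\mu_Q\chi_Q,\qquad
g=f-\sum_Qh_Q,\qquad \tilde g=\sum_Q\mu_Q\chi_Q.
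\]
Then $\|g\|_2^2+\|\tilde g\|_2^2\lesssim\int\Phi(|f|)$. After division by a
dimensional constant, $\{h_Q\}$ and $\{\tilde h_Q\}$ are bad families.
Subtracting $b_Q$ from both $b(x)$ and $b(y)$ in $T_{\Omega,b,\eps}h_Q$, we get
\[
T_{\Omega,b,\eps}f=T_{\Omega,b,\eps}g-T_{\Omega,\eps}\tilde g
+\sum_Q(b-b_Q)T_{\Omega,\eps}h_Q-\sum_QT_{\Omega,\eps}\tilde h_Q.
\]
Apply Theorem \ref{thm:L2} and Chebyshev's inequality to the first two terms,
and Proposition \ref{prop:bad}, with $m=1$ and $m=0$, to the last two.
\end{proof}

\runin{Scales and exceptional sets.}
Fix $m\in\{0,1\}$ and a bad family. Choose a nonnegative
$\psi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\psi(\cdot-j)=1$, and put
$\varphi(r)=\psi(\log_2r)$. Then $\varphi$ is supported in $(1/2,2)$ and
$\sum_{s\in\Z}\varphi(2^{-s}r)=1$. For $s\in\Z$, write
\[
t_Q=2^s\ell(Q),\qquad Q^s=2^{s+3}Q,
\]
and for $\omega\in L^1(\Sd)$ define
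\[
S_s[\omega](x)=\sup_{\eps>0}\bigg|\sum_Q(b(x)-b_Q)^m\int_{|x-y|>\eps}
\frac{\omega(x-y)}{|x-y|^d}\,\varphi\Big(\frac{|x-y|}{t_Q}\Big)a_Q(y)\dd y\bigg|.
\]
The term indexed by $Q$ vanishes outside $Q^s$ if $s\geq1$, and outside $8Q$ if
$s\leq0$. Let $X_0=\bigcup_Q8Q$, and for $s\geq1$ let
\begin{equation}\label{eq:Xs}
X_s=\bigcup_Q\big\{x\in Q^s:|b(x)-b_Q|>3ds\big\}\ \cup\
\Big\{\sum_Q\chi_{3Q^s}>2^{(d+1)s}\Big\}.
\end{equation}
By \eqref{eq:JN2} and Chebyshev's inequality,
\begin{equation}\label{eq:Xsmall}
|X_s|\lesssim\big(2^{2ds}e^{-3ds}+2^{ds}2^{-(d+1)s}\big)|E|\lesssim2^{-s}|E|.
\end{equation}
Off $X_s$, every factor $b(x)-b_Q$ that matters in $S_s[\omega](x)$ has size at
most $3ds$. Taking absolute values inside the integrals therefore gives
\begin{equation}\label{eq:L1}
\|S_s[\omega]\|_{L^1(X_s^c)}\lesssim s^m\|\omega\|_{L^1(\Sd)}|E|,\qquad s\geq1.
\end{equation}

\runin{Splitting the kernel by size.}
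For bounded $\omega$ there is decay in $s$.

\begin{proposition}\label{prop:bounded}
Let $\eta=1/(16d+40)$. For $s\geq1$ and $\omega\in L^\infty(\Sd)$,
\[
\|S_s[\omega]\|_{L^2(X_s^c)}\lesssim s^22^{-2\eta s}\|\omega\|_\infty|E|^{1/2}.
\]
\end{proposition}

\begin{proof}[Proposition \ref{prop:bounded} implies Proposition \ref{prop:bad}]
The set $X=\bigcup_{s\geq0}X_s$ has measure $\lesssim|E|$ by
\eqref{eq:Xsmall}. Let $\Omega_s=\Omega\chi_{\{|\Omega|>2^{\eta s}\}}$. Off
$X$, the supremum in Proposition \ref{prop:bad} is at most
\[
\sum_{s\geq1}S_s[\Omega_s]+\sum_{s\geq1}S_s[\Omega-\Omega_s].
\]
By \eqref{eq:L1}, the first sum has $L^1(X^c)$ norm
\[
\lesssim|E|\sum_{s\geq1}s^m\int_{|\Omega|>2^{\eta s}}|\Omega|\dd\sigma
\lesssim|E|\int_{\Sd}|\Omega|\log^{m+1}(e+|\Omega|)\dd\sigma.
\]
By Proposition \ref{prop:bounded}, the second has $L^2(X^c)$ norm
$\lesssim\sum_ss^22^{-\eta s}|E|^{1/2}\lesssim|E|^{1/2}$. Chebyshev's
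inequality completes the proof.
\end{proof}

\runin{Linearization.}
Fix $s\geq1$ for the rest of the paper. The next lemma removes the symbol and
the supremum over dyadic scales together.

\begin{lemma}\label{lem:linearize}
Let $F_Q$, $Q\in\Qmc$, be measurable functions vanishing outside $Q^s$. Suppose
that $\|\sum_Qc_QF_Q\|_2\leq B$ for all complex constants $c_Q$ of modulus one.
Then
\[
\Big\|\sup_{l>0}\Big|\sum_{\ell(Q)>l}(b-b_Q)^mF_Q\Big|\Big\|_{L^2(X_s^c)}
\lesssim s^2B.
\]
\end{lemma}

\begin{proof}
Define the depth of $Q$ by
\[
v(Q)=\card\{R\in\Qmc:3Q^s\subset3R^s\}.
\]
It is a positive integer, as only finitely many cubes of $\Qmc$ are as large as
$Q$. Suppose that $Q^s$ meets $R^s$ and $\ell(Q)<\ell(R)$. The half side
lengths $r,r'$ of $Q^s,R^s$ satisfy $2r\leq r'$. So each point of $3Q^s$ lies
within $\ell^\infty$ distance $4r+r'\leq3r'$ of the center of $R$, that is,
$3Q^s\subset3R^s$. Every cube counted by $v(R)$ is then counted by $v(Q)$,
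while $Q$ itself is counted only by $v(Q)$. Hence
\begin{equation}\label{eq:order}
Q^s\cap R^s\neq\varnothing,\quad\ell(Q)<\ell(R)
\quad\Longrightarrow\quad v(Q)>v(R).
\end{equation}

Fix $x\notin X_s$ and $l>0$, and put $L=2^{(d+1)s}$ and $A=3ds$. Only cubes
with $x\in Q^s$ contribute at $x$. By \eqref{eq:Xs} they are finite in number
and satisfy
\[
1\leq v(Q)\leq L,\qquad|b(x)-b_Q|\leq A.
\]
Let $V$ be the largest depth of such a cube with $\ell(Q)>l$, or $V=0$ if there
is none. By \eqref{eq:order}, a cube with $x\in Q^s$ has $\ell(Q)>l$ if and
only if $v(Q)\leq V$. Fourier inversion on $\Z/L\Z$ gives, for $1\leq v\leq L$,
\[
\chi_{\{v\leq V\}}=\sum_{-L/2<p\leq L/2}\gamma_p\,e^{2\pi ipv/L},
\qquad
\gamma_p=\frac1L\sum_{n=1}^Ve^{-2\pi ipn/L}.
\]
Summing the geometric series shows that $|\gamma_p|\leq1/(1+|p|)$, whatever
$V$ is.

Next, extend $u\mapsto u^m$ from $[-1,1]$ to a fixed smooth $2\pi$-periodic
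function. Its Fourier coefficients $\tau_q$ are absolutely summable, and for
$x\in Q^s$ we have
\[
(b(x)-b_Q)^m=A^m\sum_{q\in\Z}\tau_q\,e^{iqb(x)/A}\,e^{-iqb_Q/A}.
\]
Insert both expansions. Since $b$ is real, $|e^{iqb(x)/A}|=1$, and so
\[
\Big|\sum_{\ell(Q)>l}(b(x)-b_Q)^mF_Q(x)\Big|
\leq A^m\sum_{|p|\leq L/2}\ \sum_{q\in\Z}\frac{|\tau_q|}{1+|p|}
\Big|\sum_Qe^{2\pi ipv(Q)/L}e^{-iqb_Q/A}F_Q(x)\Big|.
\]
The right side does not depend on $l$, and the coefficients of $F_Q(x)$ are
unimodular and independent of $x$. Its $L^2$ norm is thus
$\lesssim A^m(\log L)B\lesssim s^2B$.
\end{proof}

The hypothesis of the lemma will be supplied by the following linear estimate.

\begin{proposition}\label{prop:linear}
Let $\|\omega\|_\infty\leq1$ and $\phi\in C_c^\infty((1/2,2))$, and put
$k_t(z)=\omega(z)|z|^{-d}\phi(|z|/t)$. For every bad family,
\[
\Big\|\sum_Qk_{t_Q}*a_Q\Big\|_2\lesssim2^{-s/4}\|\phi\|_{C^{d+1}}|E|^{1/2}.
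\]
\end{proposition}

\runin{Passage to arbitrary truncations.}
We cut each dyadic annulus into thin shells, and either keep or omit each shell
as a whole.

\begin{proof}[Proposition \ref{prop:linear} implies Proposition \ref{prop:bounded}]
Assume $\|\omega\|_\infty\leq1$, and let $N=\lceil2^{4\eta s}\rceil\leq2^s$.
Write
\[
\varphi=\sum_{|j|\leq N}\varphi_j,\qquad
\varphi_j(r)=\varphi(r)\psi(N\log_2r-j),\qquad
\|\varphi_j\|_{C^{d+1}}\lesssim N^{d+1}.
\]
Let $F_{Q,j}$ be the function $k_{t_Q}*a_Q$ formed with $\phi=\varphi_j$. It
vanishes outside $Q^s$.

If $\varphi_j(|z|/t)\neq0$, then $|z|$ is within a factor $2^{1/N}$ of
$2^{j/N}t$. The conditions $|z|>\eps$ and $2^{j/N}t>\eps$ then agree, unless
$z$ lies in
\[
Z_\eps=\{z:2^{-1/N}\eps\leq|z|\leq2^{1/N}\eps\}.
\]
For fixed $j$, the condition $2^{j/N}t_Q>\eps$ has the form $\ell(Q)>l$.
Consequently, off $X_s$,
\begin{equation}\label{eq:shells}
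S_s[\omega]\leq\sum_{|j|\leq N}\sup_{l>0}
\Big|\sum_{\ell(Q)>l}(b-b_Q)^mF_{Q,j}\Big|+3ds\,W,
\end{equation}
where
\[
W(x)=\sup_{\eps>0}\sum_Q\int_{x-y\in Z_\eps}
\varphi\Big(\frac{|x-y|}{t_Q}\Big)\frac{|a_Q(y)|}{|x-y|^d}\dd y.
\]

Dropping the restriction $x-y\in Z_\eps$ gives $\|W\|_1\lesssim|E|$. On the
other hand, a cube that contributes for given $x$ and $\eps$ meets $x-Z_\eps$
and has $t_Q\leq4\eps$, so that $\ell(Q)\leq4\eps/N$. All such cubes lie in the
shell of points $y$ with $\big||x-y|-\eps\big|\leq(1+4\sqrt d)\eps/N$, whose
measure is $\lesssim\eps^d/N$. They are disjoint and $\|a_Q\|_1\leq|Q|$, so
$\|W\|_\infty\lesssim1/N$. Hence $\|W\|_2\lesssim N^{-1/2}|E|^{1/2}$.

If $|c_Q|=1$, then $\{c_Qa_Q\}$ is again a bad family. By Proposition
\ref{prop:linear}, Lemma \ref{lem:linearize} thus applies to $\{F_{Q,j}\}_Q$
with $B\lesssim N^{d+1}2^{-s/4}|E|^{1/2}$. Now \eqref{eq:shells} yields
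\[
\|S_s[\omega]\|_{L^2(X_s^c)}
\lesssim s^2\big(N^{d+2}2^{-s/4}+N^{-1/2}\big)|E|^{1/2}.
\]
Since $N\approx2^{s/(4d+10)}$, both terms in parentheses are
$\approx2^{-2\eta s}$.
\end{proof}

\section{Proof of Proposition \ref{prop:linear} and Theorem \ref{thm:main}}
\label{sec:linear}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Assume $\|\phi\|_{C^{d+1}}\leq1$ and put $\delta=2^{-s/2}$, so that
$\ell(Q)=\delta^2t_Q$. Take a maximal $\delta$-separated set
$\{e_\nu\}\subset\Sd$, and partition $\Sd$ into sets $\Gamma_\nu$ by assigning
each point to a nearest $e_\nu$. Then
\[
|\theta-e_\nu|\leq\delta\quad(\theta\in\Gamma_\nu),\qquad
\sigma_\nu:=\sigma(\Gamma_\nu)\approx\delta^{d-1},\qquad
\sum_\nu\sigma_\nu=\sigma(\Sd).
\]
Define
\[
U_t^\nu u(y)=\int_{z/|z|\in\Gamma_\nu}k_t(z)u(y+z)\dd z.
\]
Let $u$ be a Schwartz function with $\|u\|_2=1$. For each $\nu$ write
$u=u_\nu+u_\nu'$, where $\widehat{u_\nu}$ is the restriction of $\widehat u$ to
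the cone
\[
\mathcal C_\nu=\{\xi:|\inner{e_\nu}{\xi}|\leq2\delta|\xi|\}.
\]
The series $\sum_Qk_{t_Q}*a_Q$ converges in $L^1$, and its integral against $u$
is $\sum_\nu(I_\nu+I_\nu')$, where
\[
I_\nu=\sum_Q\int a_Q\,U^\nu_{t_Q}u_\nu,\qquad
I_\nu'=\sum_Q\int a_Q\,U^\nu_{t_Q}u'_\nu.
\]
By duality, it suffices to show that
$\sum_\nu(|I_\nu|+|I_\nu'|)\lesssim\delta^{1/2}|E|^{1/2}$.

\runin{Frequencies inside the cone.}
Let $P_\nu$ be a rectangular box centered at the origin, with half side
$2+\sqrt d$ in the direction $e_\nu$ and half sides $(2+\sqrt d)\delta$ in
$d-1$ orthogonal directions. Then $|P_\nu|\approx\sigma_\nu$. The operator
\[
M_\nu w(x)=\sup_{t>0}\frac1{|tP_\nu|}\int_{x+tP_\nu}|w|
\]
is the Hardy--Littlewood maximal operator after a linear change of variables.
It is therefore bounded on $L^2$, uniformly in $\nu$ and $\delta$.

If $x,y\in Q$, then $|x-y|\leq\sqrt d\,\delta t_Q$, so $U^\nu_{t_Q}u_\nu(y)$
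involves only the values of $u_\nu$ on $x+t_QP_\nu$. As
$|k_t|\lesssim t^{-d}$, we get
$\sup_Q|U^\nu_{t_Q}u_\nu|\lesssim\sigma_\nu\inf_QM_\nu u_\nu$. Since the cubes
are disjoint and $\|a_Q\|_1\leq|Q|$,
\[
|I_\nu|\lesssim\sigma_\nu\int_EM_\nu u_\nu
\lesssim\sigma_\nu\|u_\nu\|_2|E|^{1/2}.
\]
If $0\neq\xi\in\mathcal C_\nu$, then $\Gamma_\nu$ is contained in the band
$\{\theta\in\Sd:|\inner{\theta}{\xi}|\leq3\delta|\xi|\}$, which has measure
$\lesssim\delta$. Thus
$\sum_\nu\sigma_\nu\chi_{\mathcal C_\nu}(\xi)\lesssim\delta$, and
$\sum_\nu\sigma_\nu\|u_\nu\|_2^2\lesssim\delta$ by Plancherel's theorem. The
Cauchy--Schwarz inequality now gives
\[
\sum_\nu|I_\nu|\lesssim\delta^{1/2}|E|^{1/2}.
\]

\runin{Frequencies outside the cone.}
Fix $\nu$ and put $w^t=U_t^\nu u_\nu'$, a smooth function. In polar
coordinates, the Fourier multiplier of $U_t^\nu$ is
\[
\int_{\Gamma_\nu}\omega(\theta)\int_0^\infty
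e^{irt\inner{\theta}{\xi}}\phi(r)\frac{\mathrm{d}r}{r}\dd\sigma(\theta).
\]
For $\xi\notin\mathcal C_\nu$ and $\theta\in\Gamma_\nu$ we have
$|\inner{\theta}{\xi}|\geq\delta|\xi|$. Integrating by parts $d+1$ times in
$r$, we see that for such $\xi$ the multiplier is
$O\big(\sigma_\nu(1+\delta t|\xi|)^{-d-1}\big)$. For $1\leq n\leq d$,
Plancherel's theorem then gives
\begin{equation}\label{eq:plancherel}
\sum_{t\in2^{\Z}}(\delta t)^{2n}\|\nabla^nw^t\|_2^2
\lesssim\sigma_\nu^2\,\sup_{\xi}\sum_{t\in2^{\Z}}
\frac{(\delta t|\xi|)^{2n}}{(1+\delta t|\xi|)^{2d+2}}
\lesssim\sigma_\nu^2.
\end{equation}
We use in turn $\int a_Q=0$, the Cauchy--Schwarz inequality with
\eqref{eq:sobolev}, the disjointness of the cubes with $\ell(Q)=\delta^2t_Q$,
and \eqref{eq:plancherel}:
\begin{align*}
|I_\nu'|&\leq\sum_Q|Q|\sup_Q\big|w^{t_Q}-(w^{t_Q})_Q\big|
\lesssim|E|^{1/2}\Big(\sum_{n=1}^d\sum_Q\ell(Q)^{2n}
\int_Q|\nabla^nw^{t_Q}|^2\Big)^{1/2}\\
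&\leq|E|^{1/2}\Big(\sum_{n=1}^d\delta^{2n}\sum_{t\in2^{\Z}}(\delta t)^{2n}
\|\nabla^nw^t\|_2^2\Big)^{1/2}
\lesssim\delta\,\sigma_\nu|E|^{1/2}.
\end{align*}
Hence $\sum_\nu|I_\nu'|\lesssim\delta|E|^{1/2}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Section \ref{sec:reduction} derived Proposition \ref{prop:bounded} from
Proposition \ref{prop:linear}, Proposition \ref{prop:bad} from Proposition
\ref{prop:bounded}, and the theorem from Proposition \ref{prop:bad}. With
Proposition \ref{prop:linear} established, the proof is complete.
\end{proof}

\begin{remark}\label{rem:lai}
The case $m=0$, $b=0$ of Proposition \ref{prop:bad} needs only
$\Omega\in L\log L(\Sd)$. Together with the ordinary Calder\'on--Zygmund
decomposition and Theorem \ref{thm:L2}(i), it gives Lai's inequality
\eqref{eq:lai}. The second logarithm in Theorem \ref{thm:main} is needed, for
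the bad part, only because of the factor $s^m$ in \eqref{eq:L1}.
\end{remark}

\end{document}
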